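\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RE}{{\rm Re}\,}
\newcommand{\IM}{{\rm Im}\,}
\newcommand{\db}{\bar\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title[Unitarization and classical limit of $\PT$-symmetric oscillators]{Unitarization and Classical Limit of $\PT$-Symmetric Oscillators in a Hilbert Space of Entire Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diagonalizable matrix with real spectrum becomes Hermitian after a change of inner product. For $p^2+ix^3$, no inner product equivalent to that of $L^2(\R)$ achieves this. We show that the finite-dimensional theorem holds in a weighted space of entire functions that is dense in $L^2(\R)$ and is constructed from the complex classical orbits alone. The result covers every $\PT$-symmetric polynomial potential of degree at least three, with positive leading coefficient if the degree is even. In this space the root vectors form a Riesz basis. When the spectrum is real and simple, there is a metric operator that differs from the identity by a Hilbert--Schmidt operator. We then prove a nonperturbative correspondence between the resulting unitary system and gauge-fixed complex classical mechanics. It includes Dirac's commutator rule, the convergence of the dynamics, and a probability density on the complex plane.
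\end{abstract}

\maketitle

\section{Introduction}

The operator
\be
H=p^2+i\epsilon x^3,\qquad \epsilon\in\R\setminus\{0\},
\label{cubic}
\ee
has a real spectrum \cite{BB,DDT,Shin02}. It is the standard test of the idea that a non-Hermitian Hamiltonian can define a unitary quantum system. Mostafazadeh's status report \cite{M10} divides this idea into two steps. The first is to make $H$ Hermitian by changing the inner product. In finite dimensions this is possible exactly when $H$ is diagonalizable with real spectrum \cite{M02}. The second is to interpret the resulting system by finding its classical limit. The report sets aside the difficulties of infinite dimensions. It also points out that the complex classical mechanics of \cite{BBM} has no known correspondence with quantum observables, even after its gauge symmetry \cite{gauge} is fixed. The same objection is raised there against the complex probability densities of \cite{BHMW}.

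Later work showed that the first step fails for (\ref{cubic}) in $L^2(\R)$. Siegl and Krej\v{c}i\v{r}\'{\i}k proved that no metric operator is both bounded and boundedly invertible \cite{SK}. The eigenfunctions are complete but do not form a Schauder basis \cite{KSTV}, and the norms of the spectral projections grow exponentially \cite{Henry}. One can still declare the eigenfunctions orthonormal and complete their span \cite{KS,M13}. This does not say which functions belong to the resulting space, how $x$ and $p$ act on it, or what its classical limit is. The classical Hamiltonian proposed for (\ref{cubic}) in \cite{M06} rests on a formal expansion in $\epsilon$.

In this article we carry out both steps in infinite dimensions and without a small coupling. We consider
\be
H=-\frac{d^2}{dz^2}+V(z),\qquad V(z)=cz^N+\cdots,\qquad \overline{V(-\bar z)}=V(z),
\label{H}
\ee
where $V$ is a polynomial of degree $N\ge3$. For odd $N$ the coefficient $c$ is imaginary. For even $N$ it is real, and we assume that $c>0$. We replace $L^2(\R)$ by a dense subspace $\sF$ of entire functions, whose norm is an integral against a positive weight determined by the classical orbits. Theorem~\ref{T1} shows that the finite-dimensional theory holds in $\sF$. Theorems~\ref{T2} and~\ref{T3} give the correspondence with complex classical mechanics.

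Adapting a weighted space of holomorphic functions to a real submanifold of complex phase space is a method due to Sj\"ostrand \cite{Sj}. It has been used for quadratic Hamiltonians \cite{CGHS,Malkov} and for small non-self-adjoint perturbations in the semiclassical limit \cite{Rouby,DLF}. The analogue of our weight for the harmonic oscillator appears in the orthogonality relations of van Eijndhoven and Meyers \cite{vEM}. What we add is a global weight for the operators (\ref{H}), whose non-Hermitian part may be of leading order, and the consequences of its existence.

We close this section with some notation. We write $z=x+iy=re^{i\theta}$, $\partial=(\partial_x-i\partial_y)/2$, $\db=(\partial_x+i\partial_y)/2$ and $\jb z=(1+r^2)^{1/2}$, and we set
\[
\nu=\frac N2+1,\qquad \gamma=\frac{N-2}{N+2}.
\]
On functions that are not holomorphic, $H$ means $-\partial^2+V$. A \textbf{symbol of order $k$} is a smooth function whose derivatives of order $j$ are $O(r^{k-j})$ at infinity. Inner products are antilinear in the first entry, $C$ denotes varying positive constants, and $f\asymp g$ means $C^{-1}g\le f\le Cg$.

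\section{Complex orbits and a real phase space}

The complex classical equations associated with (\ref{H}) are
\be
\dot z=2p,\qquad \dot p=-V'(z),\qquad (z,p)\in\C^2.
\label{ham}
\ee
Their phase space has four real dimensions, so we first ask the following question.
\begin{itemize}
\item[] \textbf{Question~1}: Does (\ref{ham}) contain a real Hamiltonian system with one degree of freedom that reaches all high energies?
\end{itemize}
Put $V_\delta(z)=\delta^NV(z/\delta)$ for real $\delta$, so that $V_0=cz^N$. Fix $x_0>0$ with $1-cx_0^N\notin[0,\infty)$. For odd $N$, every $x_0>0$ is allowed. We call $x_0$ the \textbf{gauge parameter}, since it will select one orbit for each energy.

\begin{lemma}\label{L1}
For small $|\delta|$, consider the solution of (\ref{ham}) for the potential $V_\delta$ with energy $1$, $z(0)=x_0$ and $\IM p(0)>0$. It is periodic and invariant under $(z,p)\mapsto(-\bar z,\bar p)$. It avoids $z=0$, satisfies $\dot\theta>0$, and winds once around the origin.
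\end{lemma}

\begin{proof}
First let $\delta=0$. The quantity $q=p/z$ satisfies $2q=\dot r/r+i\dot\theta$ and $\dot q=-Nz^{-2}+(N-2)q^2$. Taking the imaginary part of the last equation gives
\[
\dot L=2Nr^{-N}\sin2\theta,\qquad L:=r^{2-N}\dot\theta .
\]
Let $[0,t_+)$ be the maximal interval on which the solution exists and $\RE z>0$. Since $L(0)>0$, we have $L\ge L(0)$ on this interval, and $\theta$ increases within $[0,\pi/2)$. The derivative
\[
\Big|\frac{d\ln r}{d\theta}\Big|\le\frac{2(1+|c|r^N)^{1/2}}{L(0)\,r^{N-1}}
\]
is bounded where $r\ge1$. Hence $z$ and $p$ stay bounded.

If $t_+=\infty$, then $\int r^{N-2}dt\le\pi/(2L(0))$ and the boundedness of $\dot r$ give $r\to0$. But then $\dot z\to\pm2$, which is impossible. So $t_+<\infty$ and $\RE z(t_+)=0$. If $z(t_+)=0$, then $\dot z(t_+)=\pm2$ and $\sin\theta\to0$, contrary to the monotonicity of $\theta$. Thus the orbit meets the positive imaginary axis with $\dot\theta>0$. The same argument backward in time shows that it meets the negative imaginary axis with $\dot\theta>0$.

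These transversal crossings, and the inequality $\dot\theta>0$ between them, persist for small $|\delta|$. At a crossing $p^2=1-V_\delta$ is real and $\RE p\ne0$, so $p$ is real. Both crossing points are therefore fixed by $(z,p)\mapsto(-\bar z,\bar p)$. Combined with $t\mapsto-t$, this map is a symmetry of (\ref{ham}). The arc and its mirror image form the required periodic orbit.
\end{proof}

For $\delta>0$, we replace $(z,p)$ by $(z/\delta,p/\delta^{N/2})$ and rescale time. This turns the orbit of Lemma~\ref{L1} into an orbit of energy $\delta^{-N}$ for $V$. Let $\Sigma\subset\C^2$ be the union of these orbits.

\begin{lemma}\label{L2}
Outside a disc, $\Sigma$ is the graph $p=P(z)$ of a symbol of order $N/2$. There is a real function $\Phi(z)=\Phi(-\bar z)$ such that
\be
P=-2i\partial\Phi,\qquad E:=P^2+V\in\R .
\label{HJ}
\ee
For large $r$ we have $E\asymp r^N$ and $\Delta\Phi\asymp r^{\nu-2}$. For large real $|x|$ we have $\Phi(x)\le-|x|^\nu/C$. If $V=cz^N$, the graph extends over all of $\C\setminus\{0\}$.
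\end{lemma}

\begin{proof}
The orbits have the form $r=R(\theta,\delta)/\delta$, $p=\delta^{-N/2}\varpi(\theta,\delta)$. Here $R>0$ and $\varpi$ are smooth up to $\delta=0$, and $\IM(e^{-i\theta}\varpi)>0$. The implicit function theorem solves $1/r=\delta/R$ in the form $\delta=d(\theta,1/r)/r$, with $d>0$ smooth up to $1/r=0$. So exactly one orbit passes over each large $z$. Its momentum $P$ and energy $E=\delta^{-N}$ are symbols of orders $N/2$ and $N$, and
\be
E\asymp r\partial_rE\asymp r^N,\qquad \IM(\bar zP)\asymp r^\nu .
\label{sizes}
\ee
For $V=cz^N$, the functions $R$ and $\varpi$ do not depend on $\delta$, and every $\delta>0$ can be used.

We have $\db E=2P\db P$. Conservation of $E$ along $\dot z=2P$ means $\RE(\bar P\db E)=0$. Hence $\RE\db P=0$, which says that the form $\IM(P\,dz)$ is closed. The reflection $z\mapsto-\bar z$ preserves this form and reverses the orientation of each orbit, so its period vanishes. Define $\Phi$ by $d\Phi=-\IM(P\,dz)$. Then $\Phi$ is reflection symmetric, (\ref{HJ}) holds, and
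\be
\db P=-\frac i2\Delta\Phi,\qquad \db E=-iP\Delta\Phi .
\label{dbar}
\ee
It follows that $r\partial_rE=2\,\IM(\bar zP)\,\Delta\Phi$. On the real axis, $x\Phi_x=-\IM(\bar zP)$. Both remaining estimates now follow from (\ref{sizes}).
\end{proof}

This answers Question~1. By (\ref{dbar}), the form $dp\wedge dz$ restricts on $\Sigma$ to the real symplectic form $\Delta\Phi\,dx\wedge dy$. Its Poisson bracket is
\be
\{f,g\}=\frac{2i}{\Delta\Phi}\,(\partial f\,\db g-\db f\,\partial g).
\label{PB}
\ee
Equation (\ref{dbar}) gives $\{z,P\}=1$, $\{z,E\}=2P$, and
\be
\{f,E\}=-2(\Phi_yf_x+\Phi_xf_y).
\label{fE}
\ee
Thus the complex $z$-plane is itself a real phase space. The flow $\phi_t$ of the real Hamiltonian $E$ is the complex motion (\ref{ham}).

\section{A Hilbert space of entire functions}

For large $r$ we define
\be
w=e^{-\varphi}=\rho\,e^{-2\Phi},\qquad \rho=\sqrt{\Delta\Phi}.
\label{w}
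\ee
We extend $\varphi$ to a smooth function on $\C$, symmetric under $z\mapsto-\bar z$, such that
\[
\kappa:=\partial\db\varphi\asymp\jb z^{\nu-2}\quad\mbox{on all of }\C .
\]
To obtain one, take any symmetric extension and add $M\chi(r/R)\ln[(1+r^2)/R^2]$. Here and below, $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The added term has Laplacian $4M(1+r^2)^{-2}$ for $r\le R$ and $O(M/R^2)$ elsewhere. It suffices to choose first $M$ and then $R$ large. The gradient of $\varphi$ is a symbol of order $N/2$.

Let $\sF_s$ be the space of entire functions with
\[
\|u\|_s^2:=\int_\C|u|^2\jb z^{2s}w\,dx\,dy<\infty .
\]
We put $\sF=\sF_0$, $\sF_\infty=\bigcap_s\sF_s$ and $\sF_{-\infty}=\bigcup_s\sF_s$. We write $\langle\cdot|\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\C,w)$, and $\Pi$ for the orthogonal projection onto $\sF$. The \textbf{Toeplitz operator} of a function $f$ is $T_fu=\Pi(fu)$. The map $(\PT u)(z)=\overline{u(-\bar z)}$ is an antiunitary involution of $\sF$.

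We use H\"ormander's theorem \cite{Hor} in the following form. If $\omega$ is smooth and $\Delta\omega>0$, then $\db v=g$ has a solution with
\[
\int|v|^2e^{-\omega}\le\int|g|^2(\partial\db\omega)^{-1}e^{-\omega}
\]
whenever the right-hand side is finite. In particular, the bound holds for the solution orthogonal to the entire functions in $L^2(e^{-\omega})$.

\begin{lemma}\label{L3}
Let $s\in\R$.
\begin{itemize}
\item[(a)] For $u\in\sF_s$ we have $|u|^2w\le C\jb z^{\nu-2-2s}\|u\|_s^2$ and $\|u'\|_{s-N/2}\le C\|u\|_s$.
\item[(b)] For all sufficiently large $R$ and all $u\in C_c^\infty(\C)$,
\[
\int|(1-\Pi)u|^2\jb{z/R}^{2s}w\le8\int|\db u|^2\kappa^{-1}\jb{z/R}^{2s}w .
\]
\item[(c)] $\sF_\infty$ is dense in $\sF_s$. If $v\in\sF_s$ and $\langle u|v\rangle=0$ for all $u\in\sF_\infty$, then $v=0$.
\item[(d)] Restriction to $\R$ maps $\sF$ continuously and injectively into the Schwartz space. Its range is dense in $L^2(\R)$.
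\end{itemize}
\end{lemma}

\begin{proof}
(a) On the disc $|\zeta|\le\kappa(z)^{-1/2}$ we have $\varphi(z+\zeta)=\varphi(z)+2\RE(\zeta\,\partial\varphi(z))+O(1)$. The mean value inequality for $u(z+\zeta)e^{-\zeta\partial\varphi(z)}$ gives the first bound. For the second, use $\int|u'|^2W=\int|u|^2\partial\db W$ with $W=\chi(r/k)\jb z^{2s-N}w$, and let $k\to\infty$.

(b) We follow the twisting argument of \cite{BC}. For $k\ge R$ put $\tau=2s\ln(\jb{z/R}/\jb{z/k})$. This function is bounded. If $R$ is large, then $|\partial\db\tau|\le\kappa/2$ and $|\db\tau|^2\le\kappa/8$ for all such $k$. Let $v=(1-\Pi)u$. Then $ve^\tau$ is orthogonal to the entire functions in $L^2(e^{-\varphi-\tau})$, so
\[
\int|v|^2e^\tau w\le\int\frac{|\db u+v\db\tau|^2}{\kappa+\partial\db\tau}\,e^\tau w
\le4\int\frac{|\db u|^2}{\kappa}\,e^\tau w+\frac12\int|v|^2e^\tau w .
\]
Absorb the last term and let $k\to\infty$.

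(c) Let $v\in\sF_s$ and $\chi_k=\chi(r/k)$. By (b), $\Pi(\chi_kv)$ belongs to $\sF_\infty$ and tends to $v$ in $\sF_s$. For $g\in C_c^\infty$ we also have $\Pi g\in\sF_\infty$. Hence
\[
\langle g|v\rangle=\lim_k\langle g|\Pi(\chi_kv)\rangle=\lim_k\langle\Pi g|\chi_kv\rangle=\langle\Pi g|v\rangle ,
\]
which proves the second assertion.

(d) By (a) and Lemma~\ref{L2}, $|u^{(j)}(x)|\le C_j\|u\|\exp(-|x|^\nu/C)$ on $\R$. This gives the first assertion.

For the second, solve $\db v=z^{-1}\db\chi_1$ in $L^2(w)$. Then $\chi_1-zv$ belongs to $\sF_{-1}$ and equals $1$ at the origin. By (c), $\sF_\infty$ therefore contains some $u\ne0$, and with it every $z^ku$. If $g\in L^2(\R)$ is orthogonal to all of these, the Fourier transform of $\bar gu$ is entire and vanishes to infinite order at $0$. Thus $\bar gu=0$, and $g=0$.
\end{proof}

By (a), multiplication by $z$ and differentiation preserve $\sF_\infty$, and $H:\sF_s\to\sF_{s-N}$ is bounded. For entire $u,v$ and $W\in C_c^\infty$, integration by parts gives
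\be
\int\bar u\,(Hv)\,W=\int\bar u\,v\,(HW),
\label{ibp}
\ee
because $\partial\bar u=0$. Inserting $\chi(r/k)$ extends (\ref{ibp}) to $W=mw$, where $m$ is a symbol of order $j$, provided that $u\in\sF_s$ and $v\in\sF_{N+j-s}$ for some $s$. The next lemma explains the choice (\ref{w}).

\begin{lemma}\label{L4}
Give $H$ the domain $\{u\in\sF:Hu\in\sF\}$. This domain equals $\sF_N$, and $H=A+iB$. Here $A$ is a self-adjoint Toeplitz operator, bounded below and with compact resolvent, and $B$ is compact and self-adjoint. Moreover,
\be
\|Bu\|\le C\|u\|_{-2},\qquad \|u\|_N\le C(\|Hu\|+\|u\|),
\label{AB}
\ee
and all root vectors of $H$ belong to $\sF_\infty$.
\end{lemma}

\begin{proof}
Write $Hw=(a+ib)w$ with $a$ and $b$ real. Since $\partial\varphi=iP+O(1/r)$,
\[
a+ib=V-(\partial\varphi)^2+\partial^2\varphi=E+O(r^{\nu-2}).
\]
The imaginary part is much smaller than this indicates. For large $r$,
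\begin{eqnarray*}
b&=&\IM V+\frac{w_{xy}}{2w}\\
&=&\big(\IM V+2\Phi_x\Phi_y\big)-\Big(\Phi_{xy}+\frac{\Phi_x\rho_y+\Phi_y\rho_x}{\rho}\Big)+\frac{\rho_{xy}}{2\rho}.
\end{eqnarray*}
The first bracket is $\IM E=0$. Since $\IM V$ is harmonic, applying $\Delta$ to this equality gives
\[
\Phi_x(\rho^2)_y+\Phi_y(\rho^2)_x+2\Phi_{xy}\rho^2=0 .
\]
So the second bracket vanishes as well, and
\be
b=\frac{\rho_{xy}}{2\rho}=O(r^{-2}).
\label{b}
\ee

Let $B=T_b$. Let $A$ be the operator of the closed form $\int a|u|^2w$ on $\sF_{N/2}$. Montel's theorem shows that $B$ and the inclusion $\sF_{N/2}\subset\sF$ are compact. Clearly $\sF_N$ lies in the domain of $A$. If $v$ is in that domain, (\ref{ibp}) gives $\langle u|Hv\rangle=\langle u|(A+iB)v\rangle$ for all $u\in\sF_\infty$. Lemma~\ref{L3}(c) then gives $Hv=(A+iB)v$.

It remains to show that $u\in\sF$ and $Hu\in\sF_s$ imply $u\in\sF_{s+N}$. Take $m=\jb z^{2s+N}\jb{z/k}^{-\ell}$, with $\ell$ fixed and so large that (\ref{ibp}) applies with $v=u$. Uniformly in $k\ge1$, we have $H(mw)=(E+O(r^{\nu-2}))mw$ for large $r$. Hence $X=\int|u|^2\jb z^Nmw$ satisfies
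\[
X\le C\|Hu\|_sX^{1/2}+C\|u\|^2 .
\]
Letting $k\to\infty$ gives $\|u\|_{s+N}\le C(\|Hu\|_s+\|u\|)$. This identifies the domain and completes (\ref{AB}). Iteration gives the last assertion.
\end{proof}

\section{Pseudo-Hermiticity and the metric operator}

Following \cite{M10}, a \textbf{pseudo-metric operator} for $H$ is a bounded self-adjoint operator $\eta$ with bounded inverse such that $H^\dagger=\eta H\eta^{-1}$. It is a \textbf{metric operator} if it is positive. From now on, adjoints are taken in $\sF$.
\begin{itemize}
\item[] \textbf{Question~2}: Does $H$ have a metric operator in $\sF$ under the same conditions as in finite dimensions?
\end{itemize}

We need one spectral result, due to Shin \cite[Theorem~1.2 and Corollaries~2.1, 2.2]{Shin11}.\footnote{Take $\ell=\lfloor N/2\rfloor$ there, and normalize $c$ by a real dilation and, if necessary, a reflection. Shin counts eigenvalues as zeros of a Wronskian. At a simple zero $\int_\R\psi^2dx\ne0$, which excludes a Jordan chain.} All but finitely many eigenvalues of (\ref{H}) in $L^2(\R)$ are real and algebraically simple. In increasing order they satisfy
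\be
\lambda_n\sim d_0\,n^{1+\gamma},\qquad \lambda_{n+1}-\lambda_n\sim(1+\gamma)\,d_0\,n^\gamma,\qquad d_0>0 .
\label{shin}
\ee
Note that $1+\gamma=N/\nu$.

\begin{theorem}\label{T1}
For every Hamiltonian (\ref{H}) and every gauge parameter, the following hold.
\begin{itemize}
\item[(i)] $H$ has the same eigenvalues and root vectors in $\sF$ as in $L^2(\R)$.
\item[(ii)] There are an orthonormal basis $\{e_n\}_{n\ge1}$ of $\sF$ and normalized root vectors $\psi_n$ with $\|\psi_n-e_n\|=O(1/n)$. The operator $S:e_n\mapsto\psi_n$ is bounded and has a bounded inverse. In particular, $\{\psi_n\}$ is a Riesz basis of $\sF$.
\item[(iii)] $H$ has a pseudo-metric operator. It has a metric operator if and only if all its eigenvalues are real and algebraically simple.
\item[(iv)] In the latter case $\eta=(SS^\dagger)^{-1}$ is a metric operator, and $\eta-1$ is Hilbert--Schmidt. The equivalent Hermitian Hamiltonian $h=\eta^{1/2}H\eta^{-1/2}$ differs from the Toeplitz operator $A$ by a compact operator.
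\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $K$ and $K'$ be the kernels of $(H-\lambda)^k$ in $\sF$ and in $L^2(\R)$, the latter in the sense of distributions. Lemma~\ref{L3}(d) gives $K\subset K'$. It also shows that $\psi\mapsto\int_\R\psi\,(\cdot)\,dx$ embeds $K'$ in the dual of $\sF$. Integration by parts shows that these functionals annihilate the range of $(H-\lambda)^k$. That range has codimension $\dim K$, because $H$ has compact resolvent in $\sF$. Hence $K'=K$.

(ii) The argument follows the pattern of \cite[Chapter~V, \S4.5]{Kato}. Let $Ae_n=\alpha_ne_n$, with $\{e_n\}$ orthonormal and $\alpha_n$ nondecreasing. Lemma~\ref{L3}(a) gives $\sum_n|e_n|^2w\le C\jb z^{\nu-2}$. Since $N>2$, it follows that $\sum_n\|e_n\|_{-N/2}^2<\infty$. Also,
\[
1\le\|e_n\|_{N/2}^2\|e_n\|_{-N/2}^2\le C(\alpha_n+C)\|e_n\|_{-N/2}^2 .
\]
Therefore $\sum_n(\alpha_n+C)^{-1}<\infty$.

Fix $\beta>\|B\|$ and consider the union of the open discs of radius $\beta$ centred at the $\alpha_n$. Its components are bounded, since otherwise $\alpha_n=O(n)$. For $0\le t\le1$, the spectrum of $A+itB$ lies in this union. By continuity of Riesz projections, each component contains equally many eigenvalues of $A$ and of $H$, counted with algebraic multiplicity.

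A component containing $k\ge2$ of them has diameter at most $2k\beta$. It therefore contains two consecutive eigenvalues of $H$ whose real parts differ by at most $4\beta$. By (i) and (\ref{shin}), there are only finitely many such components. Labelling the $\lambda_n$ by increasing real part, we obtain
\[
|\lambda_n-\alpha_n|<\beta,\qquad \min_{m\ne n}|\lambda_n-\alpha_m|\ge n^\gamma/C
\]
for all $n$ greater than some $n_0$. We take $n_0$ so large that these $\lambda_n$ are real and simple.

For $n>n_0$, let $\psi_n$ be the normalized eigenvector with $\langle e_n|\psi_n\rangle\ge0$. Since $H:\sF\to\sF_{-N}$ is bounded, $\|\psi_n\|_{-N}\le C/|\lambda_n|$. H\"older's inequality and (\ref{AB}) give
\be
\|B\psi_n\|\le C\|\psi_n\|_{-N}^{2/N}\le Cn^{\gamma-1}.
\label{Bpsi}
\ee
The equation $(A-\lambda_n)\psi_n=-iB\psi_n$ now shows that the component of $\psi_n$ orthogonal to $e_n$ is $O(1/n)$. Hence $\|\psi_n-e_n\|=O(1/n)$.

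Choose $\psi_1,\dots,\psi_{n_0}$ to be normalized root vectors forming a basis of the sum of the remaining root spaces. Then $S-1$ is Hilbert--Schmidt. If $\sum c_n\psi_n=0$, applying the Riesz projections of $H$ gives $c_n=0$ for all $n$. So $S$ is injective, and it is invertible by the Fredholm alternative.

(iii) We have $S^{-1}HS=J\oplus{\rm diag}(\lambda_n)_{n>n_0}$ for a finite matrix $J$. This includes equality of domains, because the two resolvents agree on a basis. The span of $\psi_1,\dots,\psi_{n_0}$ is $\PT$-invariant, so $J$ is similar to a real matrix. A real matrix is similar to its transpose through a real symmetric matrix \cite{TZ}. Hence $\eta_0J=J^\dagger\eta_0$ for some invertible Hermitian $\eta_0$, and $(S^\dagger)^{-1}(\eta_0\oplus1)S^{-1}$ is a pseudo-metric operator.

If all eigenvalues are real and simple, then $J$ is real and diagonal, and we can take $\eta_0=1$. Conversely, a metric operator forces real eigenvalues without Jordan chains. Each eigenspace is one-dimensional, because the Wronskian of two decaying solutions vanishes.

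(iv) Only the statement about $h$ remains. From $\eta H=H^\dagger\eta$ we get $[A,\eta]=i(\eta B+B\eta)$, which is compact. Thus $t\mapsto e^{itA}\eta e^{-itA}$ is differentiable in norm, with compact derivative. By Cauchy's integral formula the same holds with $\eta^{\pm1/2}$ in place of $\eta$. These operators therefore preserve $\sF_N$ and have compact commutators with $A$. Consequently,
\[
h-A=[\eta^{1/2},A]\,\eta^{-1/2}+i\eta^{1/2}B\eta^{-1/2}
\]
is compact.
\end{proof}

The answer to Question~2 is therefore yes. The condition in (iii) is known to hold for $V=i\epsilon z^N$ for every odd $N\ge3$. Reality is proved in \cite{DDT,Shin05}, and simplicity in \cite{Trinh} for $N=3$ and in \cite{Ramond} in general. It also holds for $V=z^2+i\epsilon z^3$ \cite{Shin02,GM}.

There is no conflict with \cite{SK}, because the norm of $\sF$ is stronger than that of $L^2(\R)$. Unlike the completion of the span of the eigenvectors, $\sF$ is defined without spectral information and retains any Jordan blocks. Theorem~\ref{T1} also gives an expansion theorem. Every entire function with $\int|u|^2w<\infty$ has an expansion in root vectors that converges unconditionally in $L^2(\R)$.

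\section{Quantum-to-classical correspondence}

In this section we assume that the spectrum is real and simple. Let $\sH'$ be $\sF$ with the inner product $\langle\cdot|\eta\,\cdot\rangle$. Then $(\sH',H)$ represents a unitary quantum system in the sense of \cite{M10}. The $\psi_n$ are orthonormal in $\sH'$, so this representation is unitary-equivalent to those of \cite{KS,M13}.
\begin{itemize}
\item[] \textbf{Question~3}: Is the real Hamiltonian system of section~2 the classical limit of $(\sH',H)$?
\end{itemize}

To introduce Planck's constant, put $\hbar=\delta^\nu$ and use $\delta z$ as the new variable, again called $z$. We transport $\sF$, $\Pi$ and $\eta$ unitarily. The operator $\delta^NH$ becomes
\[
H_\hbar=\hat p^2+V_\delta(\hat x),\qquad \hat x=z,\qquad \hat p=-i\hbar\partial .
\]
We replace $\Phi$, $P$ and $E$ by $\hbar\Phi(z/\delta)$, $\delta^{N/2}P(z/\delta)$ and $\delta^NE(z/\delta)$. These are the objects of section~2 for $V_\delta$, and they converge smoothly on compact subsets of $\C\setminus\{0\}$ as $\delta\to0$ (up to an additive constant in $\Phi$). For $V=cz^N$, and in particular for (\ref{cubic}), they do not depend on $\delta$, and $\hbar\to0$ is the usual classical limit. For other potentials it is the limit of high energy.

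On a compact subset of $\C\setminus\{0\}$, and for small $\hbar$, the weight is a constant multiple of $\rho e^{-2\Phi/\hbar}$. Thus $\kappa=\Delta\Phi/(2\hbar)+O(1)$ there. For smooth $u$ supported in such a set, Lemma~\ref{L3}(b) with $R=1/\delta$ gives
\be
\|\jb z^s(1-\Pi)u\|\le C_s\hbar^{1/2}\|\db u\| .
\label{hor}
\ee

We assign to a classical observable $f$ the operator
\be
Q(f)=\eta^{-1/2}\,T_f\,\eta^{1/2}.
\label{Q}
\ee
Since $\eta^{1/2}:\sH'\to\sF$ is unitary, $Q(f)$ is Hermitian in $\sH'$ for bounded real $f$ and positive for $f\ge0$. Also $Q(1)=1$.

\begin{theorem}\label{T2}
Let $f,g\in C_c^\infty(\C\setminus\{0\})$. As $\hbar\to0$, the following hold in the operator norm of $\sH'$.
\begin{itemize}
\item[(i)] $Q(f)=T_f+O(\hbar)$ and $\|Q(f)\|\to\sup|f|$.
\item[(ii)] $Q(f)Q(g)=Q(fg)+O(\hbar)$ and $[Q(f),Q(g)]=i\hbar\,Q(\{f,g\})+O(\hbar^{3/2})$.
\item[(iii)] Uniformly for bounded $t$,
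\[
e^{itH_\hbar/\hbar}\,Q(f)\,e^{-itH_\hbar/\hbar}=Q(f\circ\phi_t)+O(\hbar).
\]
\item[(iv)] For every polynomial $F$ in $\hat x$ and $\hat p$, in any ordering,
\[
F(\hat x,\hat p)\,T_f=Q\big(F(z,P)f\big)+O(\hbar^{1/2}).
\]
\end{itemize}
\end{theorem}

Part (ii) has the form familiar from Berezin--Toeplitz quantization \cite{BT}. We include its proof because the usual hypotheses do not cover our weight.

\medskip
\begin{proof}
The operator norms of $\sF$ and $\sH'$ are equivalent uniformly in $\hbar$, so we estimate errors in $\sF$.

(i) We first work in the original variable. The matrix $G=S^\dagger S$ has entries $G_{mn}=\langle\psi_m|\psi_n\rangle$, with $G_{nn}=1$ and
\[
(\lambda_n-\lambda_m)\,G_{mn}=2i\langle\psi_m|B\psi_n\rangle .
\]
By (\ref{shin}), $|\lambda_n-\lambda_m|\ge n^\gamma|n-m|/C$. Hence $n|G_{mn}|\le CM_{mn}/|n-m|$ for $m\ne n$, where $M_{mn}=n^{1-\gamma}|\langle\psi_m|B\psi_n\rangle|$. The Riesz basis property and (\ref{Bpsi}) give $\sum_mM_{mn}^2\le C$. For $\xi,\zeta\in\ell^2$, the Cauchy--Schwarz inequality gives
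\[
\sum_{m\ne n}\frac{|\xi_m|M_{mn}|\zeta_n|}{|n-m|}
\le\Big(\sum_{m\ne n}\frac{|\xi_m|^2}{(n-m)^2}\Big)^{1/2}\Big(\sum_{m,n}M_{mn}^2|\zeta_n|^2\Big)^{1/2}
\le C\|\xi\|\,\|\zeta\| .
\]
So $(G-1)\,{\rm diag}(n)$ is bounded.

Now $\eta^{-1}-1=S(G-1)S^{-1}$. For $a=\pm1,\pm\frac12$, the operator $\eta^a-1$ is a bounded multiple of $\eta^{-1}-1$. Choose $C_0$ with $\lambda_1+C_0>0$. For $u=\sum c_n\psi_n$, H\"older's inequality and (\ref{shin}) give
\be
\|(\eta^a-1)u\|\le C\Big(\sum_n\frac{|c_n|^2}{n^2}\Big)^{1/2}\le C\|(H+C_0)^{-1}u\|^{\nu/N}\|u\|^{1-\nu/N}.
\label{eta}
\ee
In the original variable, $f$ is supported in $r\ge1/(C\delta)$. The operator $(H^\dagger+C_0)^{-1}$ maps $\sF$ boundedly into $\sF_N$. Therefore
\[
\|(H+C_0)^{-1}T_f\|=\|T_{\bar f}(H^\dagger+C_0)^{-1}\|\le C\delta^N .
\]
Using (\ref{eta}) and taking adjoints, we find
\be
\|(\eta^a-1)T_f\|+\|T_f(\eta^a-1)\|=O(\hbar).
\label{etaT}
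\ee
This proves $Q(f)=T_f+O(\hbar)$.

We return to the scaled variable. The norm of $Q(f)$ in $\sH'$ equals $\|T_f\|$, which is at most $\sup|f|$. For the lower bound, fix $z_0\ne0$ and put $\zeta=z-z_0$. Let $u$ be $\exp[\zeta\,\partial\varphi(z_0)+\frac12\zeta^2\partial^2\varphi(z_0)]$, smoothly cut off to a small fixed disc around $z_0$. Near $z_0$, the density $|u|^2w$ is proportional to $\exp[-\kappa(z_0)|\zeta|^2+O(|\zeta|^3/\hbar)]$. It concentrates at $z_0$, and $\|\db u\|/\|u\|$ is exponentially small. By (\ref{hor}), the expectation value of $T_f$ in the state $\Pi u$ tends to $f(z_0)$.

(ii) For unit vectors $u,v\in\sF$,
\[
\langle u|(T_{fg}-T_fT_g)v\rangle=\langle(1-\Pi)\bar fu\,|\,(1-\Pi)gv\rangle .
\]
The formal adjoint of $\db$ is $D=(\partial\varphi)-\partial$, and $[\db,D]=\kappa$. In particular, $\|D\xi\|^2=\|\db\xi\|^2+\langle\xi|\kappa\xi\rangle$ for $\xi\in C_c^\infty$. Put $k=\db g/\kappa$, which is $O(\hbar)$ together with its derivatives, and put $Y=D(kv)$. Then $Y\perp\sF$, and
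\[
\db(Y-gv)=D(v\,\db k)
\]
has norm $O(\hbar^{1/2})$. By (\ref{hor}), $(1-\Pi)gv=Y+O(\hbar)$ and $(1-\Pi)\bar fu=O(\hbar^{1/2})$. Finally, $\langle\bar fu|Y\rangle=\langle u|(\partial f)\,kv\rangle$. Hence
\[
T_fT_g=T_{fg}-2\hbar\,T_{\partial f\,\db g/\Delta\Phi}+O(\hbar^{3/2}).
\]
Both claims follow from (\ref{PB}) and conjugation by $\eta^{1/2}$.

(iii) We may take $f$ real. For $u,v\in\sF_N$, the scaled form of (\ref{ibp}) gives
\[
\langle u|T_fH_\hbar v\rangle-\langle H_\hbar u|T_fv\rangle=2i\int\bar u\,v\;\IM H_\hbar(fw).
\]
By the computation leading to (\ref{b}),
\[
2\,\IM H_\hbar(fw)=\hbar^2\Big(f\,\frac{\rho_{xy}}{\rho}+f_{xy}+\frac{f_xw_y+f_yw_x}{w}\Big)w .
\]
Since $\nabla w/w=-2\nabla\Phi/\hbar+O(1)$, equation (\ref{fE}) gives
\be
\langle u|T_fH_\hbar v\rangle-\langle H_\hbar u|T_fv\rangle
=i\hbar\,\langle u|T_{\{f,E\}}v\rangle+O(\hbar^2)\|u\|\,\|v\| .
\label{cont}
\ee
The group $U(t)=e^{-itH_\hbar/\hbar}$ is unitary in $\sH'$, hence uniformly bounded in $\sF$. By energy conservation, the supports of the functions $f\circ\phi_s$ stay in a fixed compact subset of $\C\setminus\{0\}$. By (\ref{cont}),
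\[
\frac d{ds}\langle U(s)u|T_{f\circ\phi_{t-s}}U(s)v\rangle=O(\hbar)\|u\|\,\|v\| .
\]
Integration gives $U(t)^\dagger T_fU(t)=T_{f\circ\phi_t}+O(\hbar)$. The claim follows from $U^{-1}=\eta^{-1}U^\dagger\eta$ and (\ref{etaT}).

(iv) Integration by parts and Lemma~\ref{L3}(c) give $Fu=\Pi(\sigma u)$ for $u\in\sF_\infty$. Here $\sigma=(F^tw)/w$, and $F^t$ is the formal transpose of $F$. The function $\sigma$ is a polynomial in $z$, $\hbar$ and the functions $\hbar^j\partial^j\varphi$ with $j\ge1$. The latter are $O(\jb z^{jN/2})$ on $\C$, uniformly in $\hbar$, so $|\sigma|\le C\jb z^s$ for some $s$. On the support of $f$ we have $-i\hbar\partial\varphi=P+O(\hbar)$, and $\hbar^j\partial^j\varphi=O(\hbar)$ for $j\ge2$. Thus $\sigma=F(z,P)+O(\hbar)$ there. For $v\in\sF$ we have $T_fv\in\sF_\infty$, and
\[
FT_fv=T_{\sigma f}v-\Pi\,\sigma\,(1-\Pi)(fv).
\]
The last term is $O(\hbar^{1/2})\|v\|$ by (\ref{hor}). Now apply (\ref{etaT}).
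\end{proof}

This answers Question~3. By (iv), the operators $\hat x$ and $\hat p$, localized in phase space, have the complex coordinates $z$ and $P(z)$ as their classical limits. In the same sense $H_\hbar$ has the real limit $E$. The Hermitian observables correspond to real functions on $\Sigma$, such as localized versions of $\RE z$ and $\IM z$.

We can now also say which measurement gives a probability density on the complex plane. By (\ref{Q}), the map $\Omega\mapsto Q(1_\Omega)$ is a normalized positive-operator-valued measure on $\C$. In a unit state $\psi\in\sH'$, its outcomes have the density $|\eta^{1/2}\psi|^2w$.

\begin{theorem}\label{T3}
Take $\psi=\psi_n$ and $\delta=\lambda_n^{-1/N}$. As $n\to\infty$, the distribution of outcomes converges weakly to $dt/T$ on the closed orbit of Lemma~\ref{L1} for $cz^N$, where $T$ is its period. With respect to arc length, the limiting density is $1/(T|\dot z|)$.
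\end{theorem}

\begin{proof}
By (\ref{eta}), the distribution differs from $\mu_n=|\psi_n|^2w\,dx\,dy$ by $O(1/n)$ in total variation. In the original variable, $\|\psi_n\|_N\le C\lambda_n$ and $\|\psi_n\|_{-N}\le C/\lambda_n$. In the scaled variable these bounds give
\[
\int\big[r^{2N}+(\delta^2+r^2)^{-N}\big]\,d\mu_n\le C .
\]
So the $\mu_n$ are tight on $\C\setminus\{0\}$.

Let $f\in C_c^\infty(\C\setminus\{0\})$ be real. Since $H_\hbar\psi_n=\psi_n$, equation (\ref{ibp}) with $W=fw$ gives $\int f(E-1)\,d\mu_n=O(\hbar)$. Equation (\ref{cont}) gives $\int\{f,E\}\,d\mu_n=O(\hbar)$. Every limit of the $\mu_n$ is therefore a probability measure supported on the orbit $E=1$ and invariant under the flow. The only such measure is $dt/T$.
\end{proof}

The limit is the classical inverse-speed density considered in \cite{BHMW}. Here it arises from a specified quantum measurement.

\section{Concluding Remarks}

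The finite-dimensional unitarization theorem fails for the imaginary cubic oscillator in $L^2(\R)$. We have shown that it holds, for the whole class (\ref{H}), in a space selected by the classical motion. In that space the metric is a Hilbert--Schmidt correction to a local inner product. The equivalent Hermitian Hamiltonian is, up to a compact operator, the Toeplitz operator of a real function asymptotic to the classical energy.

The two approaches to the classical limit contrasted in \cite{M10} are thereby compatible. The unitary system has a real classical limit with a two-dimensional phase space, and this limit is a gauge-fixed form of the complex dynamics. Each gauge parameter gives a space $\sF$ and a metric, and all of these represent the same quantum system. The report \cite{M10} also observes that complex classical dynamics exists for non-unitary systems as well. Theorem~\ref{T1} shows that, within the class (\ref{H}), any failure of unitarity is confined to a finite-dimensional subspace.

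Our results concern one degree of freedom and boundary conditions on the real line. They do not cover potentials such as $-x^4$ on a complex contour, for which the construction of Lemma~\ref{L1} is not available. For inhomogeneous potentials we have treated the limit of high energy, and not the limit $\hbar\to0$ at fixed low energy. Whether some positive weight makes (\ref{cubic}) exactly Hermitian, so that $\eta=1$, remains open.

\end{document}
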